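\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title[Reflectionless ellipses]{Reflectionless ellipses and singular integrals\\ on purely unrectifiable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which odd homogeneous kernels detect rectifiability through the $L^2$-boundedness of their singular integral. In the model family $k_t(x)=x_1^3/|x|^4+t\,x_1/|x|^2$, failure was known at two isolated values, $t=-1$ and $t=-3/4$. We prove that for every $t\in[-5/4,-1/2]$ the singular integral is bounded on a purely unrectifiable set of positive and finite length. An exact formula for anisotropic potentials inside ellipses gives the same conclusion for a non-empty open set of real kernels in the plane. In $\R^d$, $d\geq3$, we show that $d-2$ real kernels never suffice to detect rectifiability, whatever the dimension of the sets. For one-dimensional sets this number is sharp.

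\bigskip
\noindent\textbf{AMS Mathematics Subject Classification:} 42B20 (primary); 28A75, 31A15 (secondary).

\medskip
\noindent\textbf{Keywords:} singular integrals; rectifiability; anisotropic potentials.
\end{abstract}

\maketitle

\section{Introduction}

The boundedness of a singular integral on a set can carry precise information on the geometry of the set. A planar set of finite length on which the Cauchy transform is bounded is rectifiable \cite{MMV,Leger}, and the same holds for the Riesz transform in codimension one \cite{NToV}. The proofs exploit special features of these kernels, namely Menger curvature and harmonicity. It is natural to ask how much the conclusion depends on the kernel.

Let $1\le n<d$ be integers. By an \emph{$n$-dimensional kernel} we mean a smooth odd map $K:\R^d\setminus\{0\}\to\R^m$ that is positively homogeneous of degree $-n$. We say that $K$ is \emph{bounded on} a measure $\mu$ if the operators
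$$
g\mapsto\int_{|x-y|>r}K(x-y)g(y)\,d\mu(y)
$$
are bounded in $L^2(\mu)$, uniformly in $r>0$. The kernel \emph{detects rectifiability} if its boundedness on $\HH^n|_E$, with $\HH^n(E)<\infty$, forces $E$ to be $n$-rectifiable. It is \emph{exceptional} if it is bounded on $\HH^n|_E$ for some compact, purely $n$-unrectifiable set $E$ with $0<\HH^n(E)<\infty$.

The test case for this problem has been the planar family
\begin{equation}\label{kt}
k_t(x)=\frac{x_1^3}{|x|^4}+t\,\frac{x_1}{|x|^2},\qquad t\in\R.
\end{equation}
Chousionis, Mateu, Prat and Tolsa \cite{CMPT} proved that $k_0$ detects rectifiability, and Chunaev \cite{Ch} extended this to $t\notin(-2,0)$. For $t\in(-2,0)$ the curvature method does not apply directly. Nevertheless, Chunaev, Mateu and Tolsa obtained the same conclusion for $t\in(-2,-\sqrt2)$ in \cite{CMT1}, and for $t\in(-t_0,0)$, with a small $t_0>0$, in \cite{CMT2}. Between $-\sqrt2$ and $-t_0$ the problem was left open, and to our knowledge only two values have been decided. The kernel $k_{-1}$ is exceptional by a result of Huovinen \cite{Hu}, and so is $k_{-3/4}=\frac14\re(\bar z/z^2)$, by a result of Jaye and Nazarov \cite{JN}.

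Our main result, Theorem~\ref{main}, shows that these two examples are not isolated:
$$
k_t\ \text{ is exceptional for every }\ t\in[-\tfrac54,-\tfrac12].
$$
Along the way we associate a holomorphic function with every planar kernel, and prove that the kernel is exceptional whenever this function vanishes in the closed unit disc (Theorem~\ref{plane}). In particular, exceptional real kernels have non-empty interior. In higher dimension the failure is universal: every kernel on $\R^d$ with at most $d-2$ components is exceptional (Theorem~\ref{high}). It follows that the least number of real kernels needed to detect $1$-rectifiability in $\R^d$ is exactly $d-1$.

\subsection{Our approach and discussion}
The example in \cite{JN} rests on the fact that the disc is \emph{reflectionless} for $\bar z/z^2$, that is, its potential vanishes on the disc itself. Mateu and Prat \cite{MP} used balls in a similar way for particular kernels in higher dimension. In Proposition~\ref{criterion} we turn the Cantor construction of \cite{JN} into a general criterion. It only requires a positive function whose potential is small, in mean square, compared with its $n$-dimensional density. We produce such functions in three ways.

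\subsubsection{Ellipses}
In \cite{C2,Cn}, Carrillo, Mateu, Mora, Rondi, Scardia and Verdera determined the equilibrium measures of the dislocation kernels $W_\alpha(x)=-\log|x|+\alpha x_1^2/|x|^2$ and of their higher-dimensional analogues. Their idea is to compute the anisotropic potential inside an ellipsoid by differentiating the Coulomb potential with respect to the aspect ratio, and then to choose the shape that balances the forces. We use this idea with no confining force. It is relevant here because
$$
\partial_1W_\alpha=-2\alpha\,k_t\qquad\text{for } t=-1+\frac1{2\alpha}.
$$
We find a reflectionless ellipse for each $t\in(-1,-\frac12)$. It is a disc for $t=-\frac34$, and it collapses to a horizontal segment as $t\to-1$. Thus the examples of \cite{Hu} and \cite{JN} belong to one family. At the other endpoint, which corresponds to edge dislocations, the ellipse collapses to a vertical segment.

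\subsubsection{The case $t<-1$}
Here the ratio between $-k_t$ and $\re(1/z)$ lies between two positive constants, and no ellipse is reflectionless. We start from a segment of low density and corrugate it repeatedly, in directions that do not affect the potential to first order. A second-order drift then concentrates part of the mass. This is in the spirit of Wolff's snowflakes \cite{Wolff}. To stop the process at negligible cost, we replace the curve by periodic rows of one-dimensional equilibrium measures.

\subsubsection{Higher dimension}
For $d\geq3$ we use cylinders over a disc, and vary their orientation instead of their shape. A topological argument shows that some orientation is reflectionless.

\subsection{Open questions}
We do not complete the classification of \eqref{kt}: the ranges $[-\sqrt2,-\frac54)$ and $(-\frac12,-t_0]$ remain undecided, and we do not claim that our endpoints are optimal. Our sets have zero lower density, so they do not address the problem for Ahlfors regular sets. Finally, for $n=d-1$, Theorem~\ref{high} and \cite{NToV} leave two possibilities, $d-1$ and $d$, for the least number of real kernels that detect rectifiability.

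\section{Existence of unrectifiable sets with bounded singular integral}

In this section we reduce the problem to an inequality for functions. We call \emph{density} a non-negative, bounded, compactly supported function $f$ on $\R^d$, and identify it with the measure $f\,dx$. Fix a radial $\varphi\in C_c^\infty(B_2(0))$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_1(0)$. We set $K^0:=K$, $K^r:=(1-\varphi(\cdot/r))K$, and
$$
M\mu(x):=\sup_{r>0}\frac{\mu(B_r(x))}{r^n},\qquad K_*\mu(x):=\sup_{r>0}|K^r\ast\mu(x)|.
$$
Since $n<d$, the functions $K\ast f$, $K_*f$ and $Mf$ are bounded and continuous for every density $f$. The positive constants $c$ and $C$ may change from line to line.

\begin{prop}\label{criterion}
Let $K$ be an $n$-dimensional kernel on $\R^d$ and let $\Lambda\geq1$. Assume that for every $\e>0$ there is a density $f$ such that
\begin{equation}\label{cond}
\EE(f):=\int_{\R^d}\big(|K\ast f|^2+(Mf-\Lambda)_+^2\big)f\,dx<\e\,f(\{Mf>1\}).
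\end{equation}
Then $K$ is exceptional.
\end{prop}

We will use the non-homogeneous $T(1)$ theorem \cite{NTV,T1} in the following form, where weak boundedness is automatic because $K$ is odd. \emph{Suppose that $M\mu\le C$ on $\R^d$, and that for every cube $R$ and every $r>0$
\begin{equation}\label{bmo}
\inf_{a\in\R^m}\int_R|K^r\ast\mu-a|\,d\mu\le C\mu(11R).
\end{equation}
Then $K$ is bounded on $\mu$.} Using sharp truncations in \eqref{bmo} would change the integrand by at most $CM\mu$.

\begin{proof}[Proof of Proposition~\ref{criterion}]
We proceed in four steps.\smallskip

\noindent\textit{Step 1: Control of the truncations.}
We claim that there is $C_0$, depending only on $K$ and $\Lambda$, such that for every density $f$
\begin{equation}\label{cotlar}
f(\{Mf+K_*f\geq C_0\})\le C_0\,\EE(f).
\end{equation}
This is a variant of the Cotlar inequality of \cite{NTVc}. Let $x\in\supp f$ and $r>0$. Let $R$ be the first of the radii $4^ir$, $i\geq0$, with $f(B_{4R}(x))\le4^{n+1}f(B_R(x))$. Up to $R$, the ratios $f(B_{4^ir}(x))/(4^ir)^n$ grow geometrically, so that
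$$
|K^r\ast f(x)-K^R\ast f(x)|\le CMf(x).
$$
Set $B:=B_{4R}(x)$ and $\zeta:=\varphi((\cdot-x)/R)$. The bound $|\nabla K(z)|\le C|z|^{-n-1}$ gives
$$
|K^R\ast f(x)-K\ast(f\chi_{\R^d\setminus B})(y)|\le CMf(x)\qquad\text{for }y\in\supp\zeta.
$$
Moreover, since $K$ is odd,
$$
\Big|\int\zeta f\;K\ast(f\chi_B)\,dy\Big|
=\frac12\Big|\iint_{B\times B}(\zeta(y)-\zeta(z))K(y-z)f(y)f(z)\,dy\,dz\Big|\le C\int_B(Mf)f\,dy.
$$
Averaging in $y$ with respect to $\zeta f$, and using $f(B)\le C\int\zeta f$, we obtain
$$
|K^r\ast f(x)|\le CMf(x)+\frac C{f(B)}\int_B(|K\ast f|+Mf)f\,dy.
$$
Hence $Mf+K_*f\le C(\Lambda+g+\mathcal M_fg)$ on $\supp f$, where $g:=|K\ast f|+(Mf-\Lambda)_+$ and $\mathcal M_f$ is the centred maximal operator of the measure $f$. The norm of $\mathcal M_f$ in $L^2(f)$ is bounded by a dimensional constant \cite[Theorem~2.19]{Mat}, and \eqref{cotlar} follows from Chebyshev's inequality.\smallskip

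\noindent\textit{Step 2: Discretisation.}
Let $f$ be a probability density and $l$ a large integer. Divide $\R^d$ into cubes $Q$ of side $1/l$, and each $Q$ into $l^d$ cubes of side $\delta:=l^{-2}$. In each $Q$ mark the centres of $\lfloor l^{2d}f(Q)/\|f\|_\infty\rfloor$ small cubes. Let $A$ be the set of marked points, $N$ its cardinality, and $\nu$ the uniform probability on $A$. As $l\to\infty$,
$$
N\delta^d\to\|f\|_\infty^{-1},\qquad N^{-1/n}/\delta\to0,\qquad\sum_Q|\nu(Q)-f(Q)|\to0.
$$
In particular, $\nu\to f$ narrowly.

Fix $D>0$. Given $a\in A$, let $\omega$ be any measure obtained from $\nu$ by deleting the atom at $a$ and spreading each other atom within distance $DN^{-1/n}$ of its position. Then
\begin{equation}\label{disc}
\sup_{r\geq0}|K^r\ast\omega(a)-K^r\ast f(a)|+|M\omega(a)-Mf(a)|\to0,
\end{equation}
uniformly in $a$ and $\omega$. Indeed, for large $l$ both measures give mass at most $C_fr^d$ to $B_r(a)$ for every $r>0$. So the scales below $\rho$ contribute $O(\rho^{d-n})$. At scales above a fixed $\rho$, uniform convergence follows from $\sum_Q|\omega(Q)-f(Q)|\to0$ and the boundedness of $f$.\smallskip

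\noindent\textit{Step 3: The Cantor measure.}
The dilation $f\mapsto\ell^{n-d}f(\cdot/\ell)$ multiplies the mass and both sides of \eqref{cond} by $\ell^n$. We may therefore assume that the densities in \eqref{cond} have mass one. For each $i\geq1$ take the one corresponding to $\e=2^{-i}$, and repeat it $\lceil1/f(\{Mf>1\})\rceil$ times. This gives a sequence $(f_j)$ with
\begin{equation}\label{series}
\sum_j\EE(f_j)<\infty,\qquad\sum_jf_j(\{Mf_j>1\})=\infty.
\end{equation}
Choose $D_j>1$ with $\supp f_j\subset B_{D_j-1}(0)$. We apply Step~2 to $f_j$, with $D=4D_{j+1}$, and obtain $A_j\subset B_{D_j}(0)$, $N_j$, $\delta_j$ and $\nu_j$. We take $l$ so large that the quantity in \eqref{disc} is at most $2^{-j}$, that $D_{j+1}N_j^{-1/n}\le2^{-j-4}\delta_j$, and that
\begin{equation}\label{nuj}
\begin{gathered}
\nu_j(\{Mf_j>1\})\geq\tfrac12f_j(\{Mf_j>1\}),\qquad\Big|\int K\ast f_j\,d\nu_j\Big|\le2^{-j},\\
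\nu_j(\{Mf_j+K_*f_j\geq C_0\})+\int|K\ast f_j|^2\,d\nu_j\le(C_0+1)\EE(f_j)+2^{-j}.
\end{gathered}
\end{equation}
This is possible by narrow convergence, by \eqref{cotlar}, and because $\int(K\ast f_j)f_j\,dx=0$.

Let $\ell_1:=1$ and $\ell_{j+1}:=\ell_jN_j^{-1/n}$. We define $\mu$ as the law of
$$
x=\sum_{j\geq1}\ell_ja_j,
$$
where the digits $a_j$ are independent, with laws $\nu_j$. The terms with index at least $j$ add up to at most $2\ell_jD_j$ in modulus.

Fix such a point $x$, and write $\mu=\sum_j\mu_j$, where $\mu_j$ is carried by the points whose digits first differ from those of $x$ at the place $j$. With $r_j:=\ell_j\delta_j/4$ and $r_0:=\infty$, we have
$$
\supp\mu_j\subset\{y:\ 2r_j\le|y-x|\le r_{j-1}/2\},\qquad\mu(B_{r_j}(x))=\ell_{j+1}^n\le2^{-j}r_j^n.
$$
The image of $\ell_j^{-n}\mu_j$ under $y\mapsto a_j+(y-x)/\ell_j$ is one of the measures $\omega$ of Step~2. Therefore,
\begin{gather*}
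\sup_{r_j\le r<r_{j-1}}|K^r\ast\mu(x)|\le\Big|\sum_{i<j}K\ast f_i(a_i)\Big|+K_*f_j(a_j)+1,\\
\Big|\sup_{r_j\le r<r_{j-1}}\frac{\mu(B_r(x))}{r^n}-Mf_j(a_j)\Big|\le2^{1-j}.
\end{gather*}
By \eqref{series} and \eqref{nuj}, the independent variables $K\ast f_i(a_i)$ have absolutely summable means and summable variances, so their series converges almost surely. By the two Borel--Cantelli lemmas, almost surely $Mf_j(a_j)+K_*f_j(a_j)<C_0$ for all large $j$, while $Mf_j(a_j)>1$ infinitely often. Hence there is a compact set $E$ with $\mu(E)>0$ such that, for $x\in E$,
\begin{equation}\label{onE}
M\mu(x)+K_*\mu(x)\le C,\qquad1\le\limsup_{r\to0}\frac{\mu(B_r(x))}{r^n}\le C_0,\qquad\liminf_{r\to0}\frac{\mu(B_r(x))}{r^n}=0.
\end{equation}
The second property implies $c\,\HH^n|_E\le\mu|_E\le C\,\HH^n|_E$, see \cite[Theorem~6.9]{Mat}. The third then shows that $E$ is purely unrectifiable, since rectifiable sets have positive density almost everywhere.\smallskip

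\noindent\textit{Step 4: Boundedness on $E$.}
Let $\{Q\}$ be Whitney cubes for $\R^n$ replaced by $\R^d\setminus E$, that is, a partition of $\R^d\setminus E$ into cubes with centres $x_Q$ and diameters $d_Q\le\dist(Q,E)\le4d_Q$. Set
$$
\tilde\mu:=\mu|_E+\sum_Q\frac{\mu(Q)}{|Q|}\chi_Q\,dx,\qquad\varrho(x):=\dist(x,E).
$$
It is enough to prove that $K$ is bounded on $\tilde\mu$. By \eqref{onE} we have $\mu(Q)\le Cd_Q^n$, so $\tilde\mu\le C\varrho(x)^{n-d}\,dy$ on $B_{\varrho(x)/2}(x)$. If $r\geq\varrho(x)/2$, all cubes meeting $B_r(x)$ lie in a ball of radius $Cr$ centred on $E$. It follows that
\begin{equation}\label{growth}
M\tilde\mu(x)\le C,\qquad\int_{B_{2\varrho(x)}(x)}\frac{d\tilde\mu(y)}{|x-y|^n}\le C\qquad\text{for every }x\in\R^d.
\end{equation}

Let $R$ be a cube of side $\ell$. For $r\geq\ell$ the oscillation of $K^r\ast\tilde\mu$ on $R$ is at most $C$. Thus \eqref{bmo} reduces to
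\begin{equation}\label{local}
\int_R|(K^r-K^\ell)\ast\tilde\mu|\,d\tilde\mu\le C\tilde\mu(11R)\qquad\text{for }r<\ell.
\end{equation}
Let $x\in R$. If $\varrho(x)\geq\ell$, the integrand is bounded by \eqref{growth}. Otherwise, up to a bounded error, we may replace $K^r-K^\ell$ by $H:=K^{\max\{r,\varrho(x)\}}-K^\ell$. Comparing $x$ with a nearest point of $E$ and using \eqref{onE}, we find $|H\ast\mu(x)|\le C$. Moreover, $|\nabla H(z)|\le C(\varrho(x)+|z|)^{-n-1}$, and $\varrho(x)+|x-y|\geq d_Q$ for $y\in Q$. The cubes meeting $B_{2\ell}(x)$ are contained in $11R$, so
$$
|H\ast(\tilde\mu-\mu)(x)|\le C\sum_{Q\subset11R}\frac{d_Q\,\mu(Q)}{(d_Q+|x-x_Q|)^{n+1}}.
$$
By \eqref{growth}, the $\tilde\mu$-integral of each term is at most $C\mu(Q)=C\tilde\mu(Q)$. This proves \eqref{local}, and the $T(1)$ theorem applies.
\end{proof}

\begin{remark}\label{simple}
Suppose that $(f_j)$ are non-zero densities such that $Mf_j\le C$, that $Mf_j\geq c$ on a set carrying a fixed fraction of the mass of $f_j$, and that $K\ast f_j\to0$ uniformly on $\supp f_j$. Then the densities $2f_j/c$ satisfy \eqref{cond} for large $j$, with $\Lambda=2C/c$.
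\end{remark}

\section{Exceptional kernels in the plane}

In this section $n=1$ and $d=2$, and we identify $x\in\R^2$ with $z=x_1+ix_2$. We can now state our main result.

\begin{theorem}\label{main}
For every $t\in[-\frac54,-\frac12]$ there is a compact, purely unrectifiable set $E\subset\R^2$, with $0<\HH^1(E)<\infty$, such that $k_t$ is bounded on $\HH^1|_E$.
\end{theorem}

We verify \eqref{cond} for $t\in[-1,-\frac12]$ in Section~\ref{sec:ell}, and for $t\in[-\frac54,-1)$ in Section~\ref{sec:below}.

\subsection{The condition \eqref{cond} on ellipses}\label{sec:ell}
By Fourier expansion on the unit circle, every one-dimensional kernel on $\R^2$ has the form
$$
K(z)=\re\sum_{j\geq0}c_j\frac{z^j}{\bar z^{\,j+1}},
$$
with rapidly decreasing $c_j\in\mathbb C^m$. We set $\mathcal K(a):=\sum_{j\geq0}c_ja^j$ for $|a|\le1$.

\begin{theorem}\label{plane}
If $\mathcal K$ vanishes at some point of the closed unit disc, then $K$ is exceptional.
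\end{theorem}

\begin{proof}
Let $\mathbb D$ be the closed unit disc. For every one-dimensional kernel $h$ we have
\begin{equation}\label{discformula}
\int_{\mathbb D}h(\zeta-\xi)\,d\xi=\int_{\partial\mathbb D}h(e)\,(\zeta\cdot e)\,d\HH^1(e)\qquad\text{for }\zeta\in\mathbb D.
\end{equation}
Indeed, in polar coordinates $\xi=\zeta-re$ the radius ranges up to $\zeta\cdot e+(1-|\zeta|^2+(\zeta\cdot e)^2)^{1/2}$. The square root is even in $e$, so it does not contribute.

For $|a|<1$, let $f_a$ be the normalised characteristic function of the ellipse $\{\zeta+a\bar\zeta:\zeta\in\mathbb D\}$. For $|b|<1$ consider the stretched Cauchy kernel
$$
C_b(z):=\frac1{\bar z-bz}=\sum_{j\geq0}b^j\frac{z^j}{\bar z^{\,j+1}}.
$$
We apply \eqref{discformula} to $h(\zeta):=C_b(\zeta+a\bar\zeta)=\big((1-ab)\bar\zeta+(\bar a-b)\zeta\big)^{-1}$. Since $|\bar a-b|<|1-ab|$, the function $h(e^{i\theta})$ equals $e^{i\theta}/(1-ab)$ plus terms of frequency at least $3$. Hence
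$$
(C_b\ast f_a)(\zeta+a\bar\zeta)=\frac\zeta{1-ab}\qquad\text{for }\zeta\in\mathbb D.
$$
Following \cite{Cn}, we differentiate with respect to the stretching parameter. The derivatives at $b=0$ show that the potential of $f_a$ for the kernel $z^j/\bar z^{\,j+1}$ is $a^j\zeta$. Summing over $j$,
\begin{equation}\label{ellipse}
(K\ast f_a)(\zeta+a\bar\zeta)=\re\big(\mathcal K(a)\,\zeta\big)\qquad\text{for }\zeta\in\mathbb D.
\end{equation}

The projection of $f_a$ on the major axis is a semicircle law of radius $1+|a|$, whose density is at most $2/\pi$. So $Mf_a\le4/\pi$. The ellipse has diameter less than $4$, so $Mf_a\geq1/4$ on it. Since $\inf_{|a|<1}|\mathcal K(a)|=0$, we conclude by \eqref{ellipse} and Remark~\ref{simple}.
\end{proof}

For $K=k_t$ we have $\mathcal K(a)=\frac14(a+3+4t)$. This proves Theorem~\ref{main} for $t\in[-1,-\frac12]$.

\begin{remark}
Let $K\neq0$ be real-valued, and suppose that $\mathcal K$ vanishes in the open disc. By Hurwitz's theorem, the same is true for every real kernel sufficiently close to $K$ in $L^1(\partial\mathbb D)$. In particular, for $t\in(-1,-\frac12)$ all small real perturbations of $k_t$ are exceptional.
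\end{remark}

\subsection{The condition \eqref{cond} for $t<-1$}\label{sec:below}
Fix $\beta:=-1-t\in(0,\frac14]$. All constants may depend on $\beta$. We work with
$$
k(x):=-k_t(x)=\beta\frac{x_1}{|x|^2}+\frac{x_1x_2^2}{|x|^4}.
$$
For $v\in\R^2$ with $v_1>0$ we write $\tau=\tau(v):=v_2/v_1$ and $u:=\tau^2/(1+\tau^2)$, so that
$$
k(v)=\frac{\kappa(\tau)}{v_1},\qquad\kappa:=(1-u)(\beta+u).
$$
A \emph{curve} is a smooth map $\gamma:[0,1]\to\R^2$ with $\gamma_1'>0$. It carries the image of the Lebesgue measure, whose potential on the curve is
$$
F_\gamma(s):=\mathrm{p.v.}\int_0^1k(\gamma(s)-\gamma(s'))\,ds'=\mathrm{p.v.}\int_0^1\frac{k(D_\gamma(s,s'))}{s-s'}\,ds',\qquad D_\gamma(s,s'):=\frac{\gamma(s)-\gamma(s')}{s-s'}.
$$
Since $k\circ D_\gamma$ is smooth, $F_\gamma$ has at most logarithmic singularities at $0$ and $1$. We first show how to pass from curves to densities, and then construct suitable curves.

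\subsubsection{Periodic rows in equilibrium}
We write $P_vh:=\sum_{j\in\mathbb Z}h(\cdot+jv)$, where the series is summed symmetrically.

\begin{lemma}\label{rows}
Let $v=(1,\tau)$ with $0<\delta\le|\tau|<1/\sqrt3$. For every $\e>0$ there is a probability density $h$ such that $\int|P_vk\ast h|^2h\,dx<\e$ and $M(P_{v'}h)\le C_\delta$ whenever $|v'_2|\geq\delta/2$. The constant $C_\delta$ does not depend on $\tau$ or $\e$.
\end{lemma}

\begin{proof}
We have $k=\re\big((\beta+\frac14)/z-\frac14\bar z/z^2\big)$. With $\omega:=\bar v/v$, the partial fraction expansions of $\cot$ and $\sin^{-2}$ give
$$
P_vk(z)=\re\bigg(\Big(\beta+\frac{1-\omega}4\Big)\frac\pi v\cot\frac{\pi z}v-\frac{\pi^2(\bar z-\omega z)}{4v^2\sin^2(\pi z/v)}\bigg).
$$
Thus $P_vk(s,0)=\beta/s+g(s)$, where $g$ is smooth and odd, $|g|+|g'|\le C_\delta$, and
$$
\lim_{s\to+\infty}g(s)=\frac{\pi|\tau|}{1+\tau^2}\Big(\beta+u-\frac12\Big)<0.
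$$
Here we used $u<\frac14$. Consequently, the even, lower semicontinuous function $W(s):=-\beta\log|s|-\int_0^sg$ is bounded below and grows linearly at infinity. The energy $\iint W(s-s')\,d\rho(s)\,d\rho(s')$ then has a minimiser $\rho$ among probability measures on $\R$, because a minimising sequence with median zero is tight. The minimiser has finite energy, hence no atoms.

Varying $\rho$ by the maps $s\mapsto s+\epsilon\xi(s)$, with $\xi$ bounded and Lipschitz, we get
$$
\iint(\xi(s)-\xi(s'))\Big(\frac\beta{s-s'}+g(s-s')\Big)d\rho(s)\,d\rho(s')=0.
$$
Take $\xi(s)=1/(z-s)$ with $z\notin\R$, and set $S(z):=\int\xi\,d\rho$ and $q:=g\ast\rho/\beta$. We obtain a quadratic identity of the kind familiar for equilibrium measures (see, e.g., \cite{DKM}):
\begin{equation}\label{quadratic}
(S(z)+q(x_1))^2=q(x_1)^2+2\int\frac{q(x_1)-q(s)}{z-s}\,d\rho(s).
\end{equation}
Hence $|S|\le C_\delta$. Since $-\frac1\pi\operatorname{Im}S$ is the Poisson integral of $\rho$ in the upper half-plane, $\rho$ is a function bounded by $C_\delta$.

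As $x_2\to0^\pm$, the right-hand side of \eqref{quadratic} has a real limit, which is positive for large $|x_1|$. On the other hand, for a.e.\ $x_1$ the function $S$ has non-tangential limits with imaginary part $\mp\pi\rho(x_1)$. Therefore $\rho$ has compact support, and $\re S(z)+q(x_1)\to0$ for $\rho$-a.e.\ $x_1$.

We now place $\rho$ on the horizontal axis. Then
$$
k\ast\rho=\re\big(\beta S-\tfrac12x_2\,\partial_2S\big)\qquad\text{for }x_2\neq0.
$$
By Cauchy's estimate, $x_2\partial_2S$ is bounded, and tends to zero wherever $S$ has non-tangential limits. Moreover, $P_vk-k$ is continuous near the axis, and equals $g$ on it. It follows that $P_vk\ast\rho(x_1,x_2)\to0$ boundedly as $x_2\to0$, for $\rho$-a.e.\ $x_1$. By dominated convergence,
$$
h(x):=\sigma^{-1}\rho(x_1)\chi_{(0,\sigma)}(x_2)
$$
has the first required property for small $\sigma<\delta$. Finally, a disc of radius $r$ meets at most $C(1+r/\delta)$ of the translates forming $P_{v'}h$. Each of them gives it mass at most $\min\{1,C_\delta r\}$, and the second property follows.
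\end{proof}

\subsubsection{From curves to densities}

\begin{lemma}\label{thick}
Let $\delta,\e>0$ and $\Gamma>1$. For every curve $\gamma$ with $|\tau(\gamma')|<1/\sqrt3$ there is a probability density $f$ such that
\begin{gather}
\int|k\ast f|^2f\,dx\le2\int_0^1F_\gamma^2\,ds+C\int_{\{|\tau(\gamma')|<\delta\}}\frac{ds}{(\gamma_1')^2}+\e,\label{th1}\\
\int(Mf)^\Gamma f\,dx\le C_{\delta,\Gamma}\int_0^1\frac{ds}{(\gamma_1')^\Gamma},\qquad f(\{Mf>1\})\geq\tfrac12\big|\{\gamma_1'<\tfrac32\}\big|.\label{th2}
\end{gather}
\end{lemma}

\begin{proof}
We first choose probability densities $h_s$, $s\in[0,1]$, such that, with $v=\gamma'(s)$,
\begin{equation}\label{profiles}
\int|P_vk\ast h_s|^2h_s\,dx\le\frac\e4+\frac C{v_1^2}\chi_{\{|\tau(v)|<\delta\}},\qquad M(P_vh_s)\le\frac{C_\delta}{v_1}.
\end{equation}
If $|\tau(v)|\geq\delta$, we dilate a density from Lemma~\ref{rows} by the factor $v_1$, keeping its mass. Otherwise we take the uniform density on $B_{v_1}(0)$. Each choice remains valid for nearby values of $s$. By compactness, we may assume that $s\mapsto h_s$ is piecewise constant, with finitely many jumps.

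For large $N$ let $s_i:=(i-\frac12)/N$ and
$$
f_N:=N\sum_{i=1}^Nh_{s_i}\big(N(\cdot-\gamma(s_i))\big).
$$
Fix $s\in(0,1)$, not a jump point, and $y\in\supp h_s$. Let $i:=\lceil Ns\rceil$, $v:=\gamma'(s)$ and $x_N:=\gamma(s_i)+y/N$. Then
$$
k\ast f_N(x_N)=\sum_j(k\ast h_{s_{i-j}})(y+z_j),\qquad z_j:=N(\gamma(s_i)-\gamma(s_{i-j})).
$$
In the following limits the implied constants may depend on $\gamma$ and on the densities $h_s$. We have $|z_j|\geq c|j|$, and $z_j\to jv$ for fixed $j$. For $j\neq0$ the $j$-th term equals $k(z_j)+O(j^{-2})$. The sum $\sum_{j\neq0}k(z_j)$ is a Riemann sum for $F_\gamma(s)$. By subtracting the diagonal value of $k\circ D_\gamma$, we see that it converges to $F_\gamma(s)$ and is $O(1+|\log(s(1-s))|)$. The remainders converge term by term. Therefore
$$
k\ast f_N(x_N)\to F_\gamma(s)+(P_vk\ast h_s)(y),
$$
with a square-integrable majorant. By \eqref{profiles}, the density $f_N$ satisfies \eqref{th1} for large $N$.

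Let $R>\|\gamma'\|_\infty$ be such that all the $h_s$ are supported in $B_R(0)$. For $r\le R/N$ the disc $B_r(x_N)$ meets boundedly many terms of $f_N$, which after rescaling converge to the corresponding terms of $P_vh_s$. For $r>R/N$, consider the interval $I:=\{s':|\gamma_1(s')-\gamma_1(s)|\le4r\}$. By Jensen's inequality,
$$
\frac{f_N(B_r(x_N))}r\le\frac{|I|}r\le\frac{8|I|}{\int_I\gamma_1'}\le\frac8{|I|}\int_I\frac{ds'}{\gamma_1'}.
$$
Thus $Mf_N$ is uniformly bounded on $\supp f_N$, and
$$
\limsup_{N\to\infty}Mf_N(x_N)\le\frac{C_\delta}{\gamma_1'(s)}+8\mathcal M\Big(\frac1{\gamma_1'}\Big)(s),
$$
where $\mathcal M$ is the uncentred Hardy--Littlewood maximal operator on $[0,1]$. The maximal theorem gives the first inequality in \eqref{th2} for large $N$.

Finally, $f_N$ converges narrowly to the measure on the curve, so $\liminf_NMf_N(x_N)\geq2/|v|$. If $v_1<\frac32$, then $|v|<\sqrt3<2$. The second inequality follows from Fatou's lemma.
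\end{proof}

\subsubsection{Corrugations}
Let $w:=\kappa'/\kappa$ and $b(v):=v_1\big(w(\tau),1+\tau w(\tau)\big)$. The point $v+\zeta b(v)$ has first coordinate $v_1(1+\zeta w)$ and slope $\tau+\zeta/(1+\zeta w)$. Differentiating at $\zeta=0$, we find that $\nabla k\cdot b=0$, and that for every smooth $\psi$
\begin{equation}\label{generator}
D^2\big(v_1^{-\lambda}\psi(\tau)\big)[b,b]=v_1^{-\lambda}L_\lambda\psi,\qquad L_\lambda\psi:=\psi''-2(\lambda+1)w\psi'+\lambda(\lambda+1)w^2\psi.
\end{equation}
The next lemma says that the tangent vector of a curve can diffuse along $b$ at no cost.

\begin{lemma}\label{corr}
Let $U$ be a bounded open set with $\overline U\subset\{v_1>0\}$, and let $v^0\in U$. There are a probability measure $\nu$ on $\partial U$ and curves $\gamma_l$ such that:
\begin{itemize}
\item[(i)] $\sup_s\dist(\gamma_l'(s),U)\to0$, and the law of $\gamma_l'$ under $ds$ converges narrowly to $\nu$;
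\item[(ii)] $\limsup_l\int_0^1F_{\gamma_l}^2\,ds\le C\,k(v^0)^2$, with an absolute constant $C$;
\item[(iii)] $\int\Phi\,d\nu\geq\Phi(v^0)$ for every $\Phi$ that is smooth near $\overline U$ and satisfies $D^2\Phi[b,b]\geq0$ in $U$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Step 1: One corrugation.}
Let $\gamma$ be a curve, and let $a:[0,1]\to\R^2$ be smooth, with $|a|\le\gamma_1'/2$ and $\nabla k(\gamma')\cdot a=0$. For large $N$, the map $\gamma^N(s):=\gamma(s)+N^{-1}a(s)\sin Ns$ is a curve, with derivative $\gamma'+a\cos Ns+O(1/N)$. We claim that
\begin{equation}\label{onestep}
\limsup_{N\to\infty}\int_0^1F_{\gamma^N}^2\,ds\le\int_0^1F_\gamma^2\,ds+C\int_0^1\frac{|a|^4}{(\gamma_1')^6}\,ds.
\end{equation}
With the substitution $s'=s-\zeta/N$,
$$
F_{\gamma^N}(s)-F_\gamma(s)=\mathrm{p.v.}\int_{-N(1-s)}^{Ns}\big(k(D_{\gamma^N})-k(D_\gamma)\big)\frac{d\zeta}\zeta.
$$
The expression in brackets is Lipschitz in $\zeta$ and is $O(1/(1+|\zeta|))$, uniformly in $N$ and $s$. Set
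$$
G(v,a,y):=\mathrm{p.v.}\int_\R\big(k(v+a\,\vartheta(y,\zeta))-k(v)\big)\frac{d\zeta}\zeta,\qquad\vartheta(y,\zeta):=\frac{\sin y-\sin(y-\zeta)}\zeta.
$$
For fixed $s$ and $\zeta$ we have $D_\gamma\to\gamma'(s)$ and $D_{\gamma^N}-\gamma'(s)-a(s)\vartheta(Ns,\zeta)\to0$. By dominated convergence,
$$
F_{\gamma^N}(s)-F_\gamma(s)-G(\gamma'(s),a(s),Ns)\to0\qquad\text{for }s\in(0,1).
$$
The left-hand side is $O(1+|\log(s(1-s))|)$, so the convergence also holds in $L^2(0,1)$.

Since $\vartheta(-y,-\zeta)=\vartheta(y,\zeta)$, the continuous function $G$ is odd and periodic in $y$. Hence $G(\gamma',a,Ns)$ tends to zero weakly in $L^2(0,1)$. Since $\nabla k(v)\cdot a=0$, the bracket in the definition of $G$ is bounded by $C|a|^2\vartheta^2/v_1^3$, and its $\zeta$-derivative by $C|a|^2/v_1^3$. So $|G|\le C|a|^2/v_1^3$, and \eqref{onestep} follows.\smallskip

\noindent\textit{Step 2: Iteration.}
Let $\chi\geq0$ be smooth with $\{\chi>0\}=U$. For small $\eta>0$ set $a_\eta:=\eta\chi b$. Consider the martingale
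$$
V_0=v^0,\qquad V_{j+1}=V_j+a_\eta(V_j)\cos Y_j,
$$
where the $Y_j$ are independent and uniform on $[0,2\pi]$. It stays within distance $C_U\eta$ of $U$. Hence it converges to some $V_\infty$, and
\begin{equation}\label{variance}
\sum_j\mathbb E|a_\eta(V_j)|^2=2\,\mathbb E|V_\infty-v^0|^2\le C_U.
\end{equation}
As $b$ does not vanish, $V_\infty\notin U$ almost surely. For $\Phi$ as in (iii), Taylor's formula and \eqref{variance} give
$$
\mathbb E\,\Phi(V_\infty)\geq\Phi(v^0)-C_\Phi\sum_j\mathbb E|a_\eta(V_j)|^3\geq\Phi(v^0)-C_{\Phi,U}\,\eta.
$$
Let $\nu$ be a limit point of the laws of $V_\infty$ as $\eta\to0$. Then $\nu$ is carried by $\partial U$ and satisfies (iii).

Now start from $\gamma(s)=sv^0$, for which $F_\gamma(s)=k(v^0)\log\frac s{1-s}$. Apply Step~1 a finite number $j$ of times, each time with $a=a_\eta(\gamma')$ for the current curve $\gamma$. If the successive frequencies are large enough, the law of the final derivative is as close as we wish to that of $V_j$, and its values lie within $2C_U\eta$ of $U$. By \eqref{onestep} and \eqref{variance}, we can also ensure that $\int F_\gamma^2$ has increased by at most
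$$
\eta^2+C_U\sum_i\mathbb E|a_\eta(V_i)|^4\le C_U'\eta^2,
$$
independently of $j$. A diagonal argument gives (i) and (ii).
\end{proof}

\subsubsection{Concentration of mass}
We claim that there are $\lambda\in(1,2)$, $\tau_1\in(0,1/\sqrt3)$ and a smooth even function $\psi$ with
\begin{equation}\label{psi}
L_\lambda\psi=0,\qquad\psi(0)=1,\qquad\psi(\pm\tau_1)=0,\qquad0\le\psi\le1\ \text{ on }[-\tau_1,\tau_1].
\end{equation}
We compare with $\psi_0:=1-16u^2$, whose first positive zero is $\tau=1/\sqrt3$. Note that
$$
(u')^2=4u(1-u)^3,\qquad u''=2(1-u)^2(1-4u),\qquad w=\frac{Zu'}{1-u},\quad\text{where }Z:=\frac{1-u}{\beta+u}-1.
$$
Therefore
$$
L_2\psi_0=24u(1-u)\Big(-8(1-u)(1-2u)+32u(1-u)Z+Z^2\psi_0\Big).
$$
For $u\in[0,\frac14]$ the bracket is non-decreasing in $Z>0$. Since $\beta\le\frac14$, we have $Z\geq Z_0:=(3-8u)/(1+4u)>0$. At $Z=Z_0$ the bracket equals $\psi_0$, because
$$
8(1-u)(1-2u)-32u(1-u)Z_0=\frac{8(1-u)(1-4u)(1-6u)}{1+4u}=(Z_0^2-1)\psi_0.
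$$
Hence $L_2\psi_0>0$ on $(0,1/\sqrt3)$.

Let $\psi_\lambda$ be the even solution of $L_\lambda\psi_\lambda=0$ with $\psi_\lambda(0)=1$. Suppose that $\psi_2>0$ on $[0,1/\sqrt3)$. Then $\kappa^{-6}(\psi_2\psi_0'-\psi_2'\psi_0)$ has derivative $\kappa^{-6}\psi_2L_2\psi_0>0$. However, it vanishes at $0$ and is non-positive at $1/\sqrt3$, a contradiction.

So $\psi_2$ has a zero in $(0,1/\sqrt3)$. This zero is simple, and thus persists for $\lambda<2$ close to $2$. Up to its first zero $\psi_\lambda$ is non-increasing, since $(\kappa^{-2\lambda-2}\psi_\lambda')'\le0$ there. This proves \eqref{psi}.

\subsubsection{Conclusion}
Fix $J\geq3$, and choose $\Gamma>J+1$ so large that
$$
\lambda':=\lambda\,\frac\Gamma{\Gamma-\lambda}\,\frac\Gamma{\Gamma-J}<2.
$$
Let $\phi(\tau):=2-\tau^2/(4\delta^2)$. Since $|w|\le C|\tau|$, we have $L_\Gamma\phi\le-\frac1{2\delta^2}+C\Gamma^2$ for $|\tau|\le2\delta\le1$. We fix $\delta<\tau_1/2$ so small that $L_\Gamma\phi\le0$ and $b_1+b_2\geq v_1/2$ for $|\tau|\le2\delta$. From now on constants may depend on $J$, $\Gamma$ and $\delta$, but not on the large parameter $A$. We apply Lemma~\ref{corr} with $v^0=(A,0)$ and
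$$
U:=\{|\tau|<\tau_1,\ 1<v_1<2A\}\cup\{|\tau|<2\delta,\ A^{-1}<v_1<2A\}.
$$

Let $\zeta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. The function
$$
\Phi(v):=C_1e^{-v_1-v_2}-\zeta(v_1)\,v_1^{-\Gamma}\phi(\tau)
$$
is admissible in (iii) for a large $C_1$ independent of $A$. Indeed, by \eqref{generator}, the second term can contribute negatively to $D^2\Phi[b,b]$ in $U$ only on the compact set $\{\frac12\le v_1\le1,\ |\tau|\le2\delta\}$. There the first term contributes at least $c\,C_1$. Since $\Phi(v^0)>0$ and $e^{-v_1-v_2}\le1$ on $\overline U$, we deduce that
\begin{equation}\label{moment}
\int v_1^{-\Gamma}\,d\nu\le C.
\end{equation}

Next we use (iii) with $\Phi=v_1^{-\lambda}\psi(\tau)$. On $\partial U\cap\{v_1>1\}$, either $|\tau|=\tau_1$ or $v_1=2A$. By \eqref{psi}, \eqref{moment} and H\"older's inequality,
$$
A^{-\lambda}-(2A)^{-\lambda}\le\int_{\{v_1\le1\}}v_1^{-\lambda}\,d\nu\le C\,\nu(\{v_1\le1\})^{1-\lambda/\Gamma}.
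$$
On $\partial U\cap\{|\tau|\le\delta\}$, either $v_1=2A$ or $v_1=1/A$. As $\Gamma>4$, estimate \eqref{moment} gives
$$
\int_{\{|\tau|\le\delta\}}v_1^{-2}\,d\nu\le(2A)^{-2}+CA^{2-\Gamma}\le CA^{-2}.
$$

We apply Lemma~\ref{thick} to $\gamma_l$, with $l$ large and $\e=A^{-2}$. We obtain a probability density $f$ such that, writing $p(L):=f(\{Mf>L\})$,
\begin{equation}\label{three}
\int|k\ast f|^2f\,dx\le CA^{-2},\qquad p(L)\le CL^{-\Gamma},\qquad p(1)\geq cA^{-\lambda\Gamma/(\Gamma-\lambda)}.
\end{equation}
Let $L$ maximise $L^Jp(L)$ among $1,2,4,\dots$. Then $p(1)\le L^Jp(L)\le CL^{J-\Gamma}$, and so
$$
L^2p(L)\geq L^{-J}p(1)\geq c\,p(1)^{\Gamma/(\Gamma-J)}\geq cA^{-\lambda'}.
$$
By maximality, $p(2^iL)\le2^{-iJ}p(L)$ for $i\geq1$. Hence
$$
\int(Mf-2L)_+^2f\,dx\le\sum_{i\geq1}(2^{i+1}L)^2p(2^iL)\le2^{5-J}L^2p(L).
$$
Together with \eqref{three}, these estimates show that $\tilde f:=f/L$ satisfies, with $\Lambda=2$,
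$$
\EE(\tilde f)\le\big(CA^{\lambda'-2}+2^{5-J}\big)\,\tilde f(\{M\tilde f>1\}),\qquad\tilde f(\{M\tilde f>1\})>0.
$$
Choosing first $J$ and then $A$ large, we obtain \eqref{cond}. By Proposition~\ref{criterion}, the proof of Theorem~\ref{main} is complete.\qed

\section{The higher-dimensional case}

For $d\geq3$ no assumption on the kernel is needed, apart from a bound on the number of its components.

\begin{theorem}\label{high}
Let $d\geq3$ and $1\le n<d$. Every $n$-dimensional kernel $K:\R^d\setminus\{0\}\to\R^m$ with $m\le d-2$ is exceptional.
\end{theorem}

\begin{remark}
For $n=1$ the bound on $m$ is sharp. As observed by Mateu, Prat and Verdera \cite{MPV}, the three-point symmetrisation of the kernel $(x_1,\dots,x_{d-1})/|x|^2$ is comparable to the square of the Menger curvature. So, if this kernel is bounded on a finite measure with linear growth, the measure has finite total curvature. By L\'eger's theorem \cite{Leger}, a set of finite length and finite total curvature in $\R^d$ is rectifiable. Since every set of finite length is exhausted, up to a null set, by subsets with linear growth, this kernel detects rectifiability.
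\end{remark}

\begin{proof}[Proof of Theorem~\ref{high}]
By adding zero components, we may assume that $m=d-2$.\smallskip

\noindent\textit{Step 1: The potential inside a cylinder.}
Let $\mathcal F$ be the manifold of pairs $(P,Q)$ of mutually orthogonal subspaces of $\R^d$, with $\dim P=2$ and $\dim Q=n-1$. For $x\in P\setminus\{0\}$ set
$$
\tilde K(x):=\int_QK(x+z)\,d\HH^{n-1}(z).
$$
This is a one-dimensional kernel on $P$. Let $\mathbb D_P$ be the closed unit disc of $P$. By \eqref{discformula}, for $i=1,\dots,d-2$ and $x\in\mathbb D_P$,
\begin{equation}\label{cylinder}
(\tilde K_i\ast\chi_{\mathbb D_P})(x)=\sigma_i(P,Q)\cdot x,\qquad\sigma_i(P,Q):=\int_{\partial\mathbb D_P}\tilde K_i(e)\,e\,d\HH^1(e)\in P.
\end{equation}

\noindent\textit{Step 2: Choice of the orientation.}
Let $\xi$ be the sum of $d-2$ copies of the tautological bundle over the Grassmannian of two-dimensional subspaces of $\R^d$. Its rank $2(d-2)$ equals the dimension of the base. The orthogonal projections of $e_3,\dots,e_d$ on $P$ define a section of $\xi$ with a single zero, at $P=\operatorname{span}(e_1,e_2)$, and this zero is non-degenerate. Hence the top Stiefel--Whitney class of $\xi$ is not zero.

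The map $(P,Q)\mapsto P$ is a fibre bundle whose fibre is a Grassmannian. The mod $2$ cohomology of the fibre is generated by the Stiefel--Whitney classes of its tautological bundle \cite[\S7]{MS}, which extends to $\mathcal F$ as the bundle with fibre $Q$. By the Leray--Hirsch theorem, the pull-back to $\mathcal F$ is injective in mod $2$ cohomology.

Thus the pull-back of $\xi$ has non-zero top class, and each of its continuous sections vanishes somewhere. In particular, there is a pair $(P,Q)$ at which $\sigma_1,\dots,\sigma_{d-2}$ all vanish.\smallskip

\noindent\textit{Step 3: Truncation.}
We restrict $K$ to $P\oplus Q$, which we identify with $\R^{n+1}$. It is enough to show that the restriction is exceptional. For $L\geq1$ let
$$
f_L(x+y):=\chi_{\mathbb D_P}(x)\min\{1,(2-|y|/L)_+\},\qquad x\in P,\ y\in Q.
$$
A ball of radius $r$ has mass at most $C\min\{1,r^2\}r^{n-1}$, so $Mf_L\le C$. Taking $r=3$, we see that $Mf_L\geq c$ for $x\in\mathbb D_P$ and $|y|\le L$. This set carries a fixed fraction of the mass.

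When $y$ is moved by $z$, the second factor of $f_L$ changes by at most $(|z|/L)^{1/2}$. Since the potential in \eqref{cylinder} vanishes, for $x\in\mathbb D_P$ we get
$$
|K\ast f_L(x+y)|\le\frac C{\sqrt L}\int_{\mathbb D_P}\int_Q\frac{|z|^{1/2}\,d\HH^{n-1}(z)}{(|x-x'|+|z|)^n}\,dx'\le\frac C{\sqrt L}\int_{\mathbb D_P}\frac{dx'}{|x-x'|^{1/2}}\le\frac C{\sqrt L}.
$$
Letting $L\to\infty$, we conclude by Remark~\ref{simple} and Proposition~\ref{criterion}.
\end{proof}

\end{document}
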